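\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[F-regular type of moduli spaces: a short proof]
{Globally F-regular type of moduli spaces of parabolic sheaves: a short proof}
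\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Zhou proved that the fixed determinant moduli spaces of parabolic
bundles, and of generalized parabolic sheaves on a connected or disconnected
smooth curve, are of globally $F$-regular type. We give one short proof for all
three cases, valid for every genus, rank and weight. A single dimension count
and a comparison of rational top forms exhibit each moduli space as the image of
a log Fano variety. Neither invariant theory in positive characteristic nor the
minimal model program is used.
\end{abstract}
\keywords{Globally $F$-regular type, Log Fano varieties, Parabolic sheaves}
\subjclass{14H60, 14D20}
\maketitle

\section{Introduction}

Let $X$ be a normal variety over a perfect field of characteristic $p>0$, with
Frobenius morphism $F$. Following Smith \cite{Sm}, one calls $X$ \emph{globally
$F$-regular} if for each effective divisor $D$ there is an $e>0$ such that
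$\sO_X\to F^e_*\sO_X(D)$ splits. The case $D=0$ is Frobenius splitting, which
Mehta and Ramadas \cite{MR} established for moduli spaces of rank two parabolic
bundles on a generic curve when $p\ge5$. In characteristic zero, a projective
variety is of \emph{globally $F$-regular type} if almost all its reductions
modulo $p$ are globally $F$-regular. Nef line bundles on such a variety have no
higher cohomology.

Let $C$ be a smooth projective curve over an algebraically closed field $\KK$ of
characteristic zero. Write $\sU_{C,\omega}$ for the moduli space of semistable
parabolic bundles of rank $r$ and degree $d$ with parabolic datum $\omega$, and
$\sU^L_{C,\omega}$ for the locus where the determinant is $L$. The first main
result of Sun and Zhou \cite{SZ} (see also \cite{SZ2}) is

\begin{thm}[See Theorem \ref{main} and Theorem \ref{vanishing}]\label{thm1.1}
In every genus, and for all $r$, $d$, $\omega$ and $L$, the variety
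$\sU^L_{C,\omega}$ is of globally $F$-regular type. Moreover, ample line bundles
on $\sU_{C,\omega}$ have no higher cohomology.
\end{thm}

For a curve with one node, the corresponding moduli space is normalized by a
moduli space $\sP_\omega$ of generalized parabolic sheaves (GPS) on the
normalization of the curve. Let $\sP^L_\omega\subset\sP_\omega$ be the locus
where the determinant is $L$. Their second main result, which they apply to the
Verlinde formula, is

\begin{thm}[See Theorem \ref{main}]\label{thm1.2}
Whether the nodal curve is irreducible or reducible, $\sP^L_\omega$ is of
globally $F$-regular type for all $\omega$ and $L$.
\end{thm}

The proof in \cite{SZ} adds parabolic points until the moduli space for the
anticanonical datum $\omega_c$ is Fano, and maps an open subset of it to the
given space by a morphism $f$ with $f_*\sO=\sO$. As $f$ is not proper, invariant
theory over an arithmetic base is used to reduce this equality modulo $p$. The
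three cases are then treated one by one. Each needs its own codimension
estimates from \cite{Su1} or \cite{Su3} and an application of Knop's theorem
\cite{Kn}, and the two GPS cases need a study of orbit closures in a singular
parameter space of sheaves with torsion. Later, Moon and Yoo \cite{MY} proved
that $\sU^L_{C,\omega}$ is log Fano for general weights, and Zhang and Zhou
\cite{ZZ} treated arbitrary weights and classical groups in genus $g\ge3$,
passing between weights by way of Mori dream spaces. These two results do not
cover GPS.

Our proof runs through the diagram of projective moduli spaces
\begin{equation}\label{diagram}
M^L_{\omega_c}\ \overset{\rho}{\dashleftarrow}\ M^L_{N\omega+\omega_c}\
\overset{f}{\longrightarrow}\ M^L_\omega\qquad(N\gg0),
\end{equation}
where $M$ stands for $\sU$ or $\sP$, and the first two spaces carry a
one-dimensional quotient at each of many new points. It rests on three
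observations.
\begin{itemize}
\item[(1)] The old flags and the generalized parabolic structure change the
anticanonical stability function only by a bounded amount. So one count of
subbundles (Lemma \ref{count}), in which they do not appear, replaces all the
codimension estimates.
\item[(2)] The order of a rational top form along a divisor of a moduli space
can be read off on the smooth stack of locally free sheaves. This shows at once
that $M^L_{\omega_c}$ is Fano and that $\rho$ is crepant in codimension one, so
the middle space is log Fano (Proposition \ref{criterion}).
\item[(3)] Stability is linear in the datum. Hence the middle space has stable
points and $f$ is onto, however degenerate $\omega$ is. Since $f$ is proper,
reduction modulo $p$ causes no difficulty.
\end{itemize}
The substantial results that we quote are the construction of the moduli spaces
(Theorem \ref{existence}), which \cite{SZ} also starts from, and the theorem of
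Schwede and Smith on log Fano varieties, whose Fano case is used in \cite{SZ}.

Adding points and using $\omega_c$ are ideas of \cite{SZ}. Dominating the given
space by a log Fano moduli space with more points is the approach of \cite{MY}
and \cite{ZZ}. That many flags make the unstable locus small was observed by
Heinloth and Schmitt \cite[\S4.2]{HS}, and our count is modelled on the use of
the Euler form and the canonical stability for quivers (cf.\ \cite{FRS}). In
Proposition \ref{criterion}, the first step is an elementary substitute for
\cite{Kn}, and the second is a standard way of moving a boundary (cf.\
\cite{PS}).

Section 2 contains the two general facts that we need about the arrows in
\eqref{diagram}. Section 3 proves global $F$-regular type in all three cases,
and Section 4 deduces the vanishing statement.

\section{Globally F-regular and log Fano varieties}

The tool of this section is Proposition \ref{criterion}. We begin with the
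definitions. Varieties are irreducible, and $K_X$ denotes the canonical sheaf of
$X$ or its divisor class.

\begin{defn}
Let $X$ be a normal projective variety over $\KK$, and extend it to a flat
projective scheme over a finitely generated subring $A\subset\KK$. We say that
$X$ is of \emph{globally $F$-regular type} if the geometric fibres $X_t$ are
globally $F$-regular for all closed points $t$ of a dense open subset of
${\rm Spec}(A)$. We say that $X$ is \emph{log Fano} if there is an effective
$\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$
is ample.
\end{defn}

\begin{thm}\label{known}
Let $X$ be a normal projective variety over $\KK$.
\begin{itemize}
\item[(1)] {\rm(\cite[Theorems 1.2 and 5.1]{SS})} If $X$ is log Fano, it is of
globally $F$-regular type.
\item[(2)] {\rm(\cite[Corollary 5.5]{Sm})} If $X$ is of globally $F$-regular
type, then $H^i(X,\sL)=0$ for $i>0$ and every nef line bundle $\sL$.
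\end{itemize}
\end{thm}

The next lemma is the usual trace argument (cf.\ \cite[Corollary 6.4]{SS}).

\begin{lem}\label{image}
Let $f:X\to Y$ be a surjective morphism of normal projective varieties over
$\KK$. If $X$ is of globally $F$-regular type, then so is $Y$.
\end{lem}

\begin{proof}
Choose a closed subvariety $T\subset X$ which is surjective and generically
finite over $Y$, say of degree $d$. Spread out $T\subset X\to Y$ over $A$. For a
general closed point $t$, the varieties $X_t$ and $Y_t$ are normal, $T_t$ is a
variety of degree $d$ over $Y_t$, and $d$ is invertible. For affine open
$U\subset Y_t$, a function on $T_t\cap f_t^{-1}(U)$ is integral over $\sO(U)$,
so its trace lies in $\sO(U)$. Thus restriction to $T_t$ followed by
$d^{-1}{\rm Tr}$ is an $\sO_{Y_t}$-linear map
$\beta:f_{t*}\sO_{X_t}\to\sO_{Y_t}$ with $\beta(1)=1$.

Let $D$ be an effective divisor on $Y_t$. Enlarging it, we may assume that it is
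Cartier. If $h$ splits $\sO_{X_t}\to F^e_*\sO_{X_t}(f_t^*D)$, then
$$F^e_*\sO_{Y_t}(D)\to f_{t*}F^e_*\sO_{X_t}(f_t^*D)\xrightarrow{f_{t*}h}
f_{t*}\sO_{X_t}\xrightarrow{\beta}\sO_{Y_t}$$
sends $1$ to $1$, and is the required splitting.
\end{proof}

\begin{prop}\label{criterion}
Let $W$ be a smooth irreducible algebraic space of finite type over $\KK$, not
necessarily separated, and let $W'\subset W$ be open. Let $\varphi:W\to Z$ and
$\psi:W'\to X$ be birational morphisms to normal projective varieties. Assume:
\begin{itemize}
\item[(1)] each prime divisor of $Z$ (resp.\ $X$) is dominated by a prime
divisor of $W$ (resp.\ $W'$);
\item[(2)] $Z$ has rational singularities, and $K_W^{-1}\cong\varphi^*\Theta$
for an ample line bundle $\Theta$ on $Z$.
\end{itemize}
Then $X$ is log Fano.
\end{prop}

\begin{proof}
The birational map $\rho=\varphi\psi^{-1}:X\dashrightarrow Z$ is a morphism
outside codimension two, so Cartier divisors on $Z$ pull back to Weil divisors
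on $X$. Let $\sigma$ be a nowhere vanishing section of
$K_W\otimes\varphi^*\Theta$. Regard it as a rational section of
$K_Z\otimes\Theta$, and also of $K_X\otimes\rho^*\Theta$.

We claim that $\sigma$ has no zeros or poles on $Z$ or on $X$. Let $a$ be its
order along a prime divisor $D$ of either variety. By (1), some prime divisor in
an \'etale chart of $W$ or $W'$ dominates $D$, say with ramification index
$e\ge1$. The order of $\sigma$ along that divisor is $0=ea+e-1$. So $e(a+1)=1$,
and $a=0$ because $a$ is an integer. This proves the claim. In particular
$K_Z\cong\Theta^{-1}$ is invertible, so the rational singularities of $Z$ are
canonical \cite[Corollary 5.24]{KM}.

Let $H$ be an effective ample Cartier divisor on $X$. Choose $m\ge2$ with
$\Theta^m$ very ample and $D_1\in|\Theta^m|$ with $\rho^*D_1\ge H$; a high
multiple of a hypersurface section containing the image of $H$ will do. For
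general $D_2\in|\Theta^m|$ and small rational $\varepsilon>0$, the pair
$$(Z,\Delta),\qquad \Delta=\tfrac1m\big(\varepsilon D_1+(1-\varepsilon)D_2\big),$$
is klt. Write $\nu\Delta={\rm div}(\tau)$ with $\nu>0$ and
$\tau\in H^0(Z,\Theta^\nu)$. By the claim, the rational $\nu$-canonical form
$\Omega=\sigma^\nu/\tau$ has divisor $-\nu\Delta$ on $Z$ and $-\nu\rho^*\Delta$
on $X$. Hence $K_X+\rho^*\Delta\sim_{\mathbb Q}0$, and each divisorial valuation
$v$ has the same discrepancy ${\rm ord}_v(\Omega)/\nu$ for $(X,\rho^*\Delta)$ as
for $(Z,\Delta)$. Thus $(X,\rho^*\Delta)$ is klt. The smaller boundary
$\Delta'=\rho^*\Delta-\frac{\varepsilon}{m}H$ is effective, $(X,\Delta')$ is
klt, and $-(K_X+\Delta')\sim_{\mathbb Q}\frac{\varepsilon}{m}H$ is ample.
\end{proof}

\section{Parabolic bundles and generalized parabolic sheaves}

In this section $C$ is a smooth projective curve with connected components
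$C_j$. We treat three cases together:
\begin{itemize}
\item[(a)] $C$ is connected (parabolic bundles);
\item[(b)] $C$ is connected, with two distinct points $x_1,x_2$ (GPS);
\item[(c)] $C=C_1\sqcup C_2$, with points $x_j\in C_j$ (GPS).
\end{itemize}
Fix a rank $r$, integers $\chi_j$, a finite set $I\subset C$ not containing
$x_1,x_2$, and integers $0=r_0(x)<r_1(x)<\cdots<r_{l_x+1}(x)=r$ for $x\in I$. A
\emph{parabolic sheaf} is a coherent sheaf $E$ on $C$ such that $E_j=E|_{C_j}$
has rank $r$ and Euler characteristic $\chi_j$, with flags of quotients of the
fibres
$$E_x\twoheadrightarrow Q_{l_x}(x)\twoheadrightarrow\cdots\twoheadrightarrow
Q_1(x),\qquad \dim Q_i(x)=r_i(x)\qquad(x\in I).$$
In case (a), $E$ is locally free and we put $Q=0$. In cases (b) and (c), $E$ is
locally free outside $x_1,x_2$ and is also equipped with an $r$-dimensional
quotient
$$q=(q_1,q_2):E_{x_1}\oplus E_{x_2}\twoheadrightarrow Q.$$
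Call a subsheaf $G\subset E$ \emph{admissible} if $E/G$ has no torsion outside
$x_1,x_2$ (no torsion at all in case (a)). Let $s_j$ be the rank of
$G_j=G|_{C_j}$, and let $Q^G$ and $Q_i^G(x)$ be the images of $G$ in $Q$ and
$Q_i(x)$.

\begin{defn}\label{datum}
A \emph{datum} $\omega$ consists of positive integers $k$, $\ell_j$ and $d_i(x)$
($x\in I$, $1\le i\le l_x$) such that $\sum_id_i(x)<k$ for each $x$, and such
that the function
\begin{equation}\label{theta}
\theta_\omega(G)=k\big(\dim Q^G-\chi(G)\big)+\sum_{x,i}d_i(x)\dim Q_i^G(x)
+\sum_j\ell_js_j
\end{equation}
vanishes at $G=E$. A parabolic sheaf is \emph{$\omega$-semistable} (resp.\
\emph{$\omega$-stable}) if $\theta_\omega(G)\ge0$ (resp.\ $>0$) for all
admissible $G\neq0,E$.
\end{defn}

This is the usual notion, written so as to be linear in $\omega$. In
\cite[Definitions 3.2, 3.8 and 3.17]{SZ} one is given weights
$0\le a_1(x)<\cdots<a_{l_x+1}(x)<k$ and an ample line bundle $\sO(1)$ of degree
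$c_j$ on $C_j$. Put $d_i(x)=a_{i+1}(x)-a_i(x)$, and determine the $\ell_j$ by
$\theta_\omega(E)=0$ and, in case (c), $c_2\ell_1=c_1\ell_2$. Summation by parts
turns the slope inequality for $G$ into $\theta_\omega(G)\ge0$. The $\ell_j$
become positive integers after scaling $k$ and the weights, and tensoring all
sheaves by a power of $\sO(1)$; neither operation changes the moduli space.
Conversely, every datum arises in this way, with $c_j=\ell_j$.

For a family $\sE$ of sheaves on $C$, let $\lambda(\sE)$ be the determinant of
cohomology, with fibres $\det H^0\otimes(\det H^1)^{-1}$. Fix points
$y_j\in C_j$ different from $x_1,x_2$. The following theorem summarizes the
construction of the moduli spaces, which goes back to \cite{NR} in rank two. See
\cite[Theorems 1.1--1.3, Proposition 1.1, Remark 1.2 and Lemma 2.3]{Su1} for (a)
and (b), \cite[\S2]{Su2} for (c), and \cite[Theorems 2.13, 2.24 and 2.26]{Su3}.

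\begin{thm}\label{existence}
The $\omega$-semistable parabolic sheaves form an open substack of finite type
in the stack of parabolic sheaves. When nonempty, it has a coarse moduli space
$M_\omega$ of $s$-equivalence classes, with the following properties.
\begin{itemize}
\item[(1)] $M_\omega$ is a normal projective variety with rational
singularities.
\item[(2)] Two sheaves give the same point of $M_\omega$ if and only if they
have the same Jordan--H\"older factors. Each factor is either locally free, or
is a skyscraper $(\KK_{x_i},\KK)$ whose quotient is its whole fibre.
\item[(3)] There is an ample line bundle $\Theta_\omega$ on $M_\omega$ whose
pullback to the stack is
$$\lambda(\sE)^{-k}\otimes(\det\sQ)^k\otimes
\bigotimes_{x,i}(\det\sQ_i(x))^{d_i(x)}\otimes
\bigotimes_j(\det\sE_{y_j})^{\ell_j},$$
where $\sE$, $\sQ$ and $\sQ_i(x)$ are the universal sheaf and quotients.
\end{itemize}
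\end{thm}

Let $M^L_\omega$ be a nonempty fibre of $\det:M_\omega\to{\rm Pic}(C)$. It is
$\sU^L_{C,\omega}$ in case (a), and $\sP^L_\omega$ in cases (b) and (c). Let
$\sB_j$ be the fibre over $L|_{C_j}$ of the determinant morphism from the stack
of rank $r$ bundles on $C_j$ to the Picard scheme. It is a smooth irreducible
stack.

The second assertion of the next lemma is known from \cite{NR}, \cite{Su1} and
\cite{Su2}. We include the argument.

\begin{lem}\label{fibre}
$M^L_\omega$ is a normal projective variety with rational singularities. Each of
its points is represented by a locally free sheaf.
\end{lem}

\begin{proof}
Given a semistable GPS, let $(E',Q')$ be the sum of its locally free
Jordan--H\"older factors. There are $r-\dim Q'$ other factors, and we put them
back one at a time. Suppose that the next one is supported at $x_i$. Since
$\dim Q'<r$, some line in $E'_{x_i}$ maps to zero in $Q'$. Let $E'\subset E''$
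be the elementary modification, with $E''$ locally free and
$E''/E'=\KK_{x_i}$, for which this line is the kernel of
$E'_{x_i}\to E''_{x_i}$. Let $Q''$ be the quotient of
$E''_{x_1}\oplus E''_{x_2}$ by the image of $\ker q'$. Then $(E'',Q'')$ is an
extension of $(\KK_{x_i},\KK)$ by $(E',Q')$. It is semistable, because
$\theta_\omega(G)\ge\theta_\omega(G\cap E')$ for admissible $G\subset E''$.
After the last step we have a locally free sheaf with the given factors.

The locally free parabolic sheaves with determinant $L$ form a tower of
Grassmann bundles over $\prod_j\sB_j$. It follows that $M^L_\omega$ is
irreducible.

Let $J$ be the Jacobian of $C$ in case (a), and of the curve obtained by gluing
$x_1$ to $x_2$ otherwise. It acts on $M_\omega$ by tensor product. The map
\begin{equation}\label{cover}
J\times M^L_\omega\to M_\omega
\end{equation}
is the base change of the smooth morphism $J\to{\rm Pic}(C)$,
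$\xi\mapsto\xi^r\otimes L$. So $J\times M^L_\omega$ is normal with rational
singularities, and so is $M^L_\omega$.
\end{proof}

If $r=1$, the lemma shows that $M^L_\omega$ is a point or $\mathbb P^1$. From
now on we assume $r\ge2$.

\begin{nota}\label{points}
Put
$$b=r^2(|I|+2),\qquad n=b+2r^2+4.$$
Let $I'$ consist of $n$ new points on each $C_j$. At $z\in I'$ we take $l_z=1$
and $r_1(z)=1$, so that a flag is a one-dimensional quotient $E_z\to Q_1(z)$.
Let $\sM$ be the stack of \emph{locally free} parabolic sheaves with determinant
$L$ and flags at $I\cup I'$. It is a tower of Grassmann bundles over
$\prod_j\sB_j$, so it is smooth and irreducible.

Let $\epsilon_j$ be the number of points among $x_1,x_2$ that lie on $C_j$ (zero
in case (a)). Define $\omega_c$ on $I\cup I'$ by
$$k^c=2r,\qquad d^c_i(x)=r_{i+1}(x)-r_{i-1}(x),$$
$$\ell^c_j=2\chi_j-r\epsilon_j-\sum_{x\in(I\cup I')\cap C_j}r_{l_x}(x).$$
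Since $n$ does not depend on the $\chi_j$, we may assume $\ell_j^c>0$ after
tensoring all sheaves by an ample line bundle. We have $\sum_id^c_i(x)<2r$ and
$\sum_id^c_i(x)r_i(x)=r\,r_{l_x}(x)$. The latter gives $\theta_{\omega_c}(E)=0$,
so $\omega_c$ is a datum.
\end{nota}

The choice of $\omega_c$ is explained by a classical computation (cf.\ \cite{DN}
and \cite[Proposition 2.2]{Su1}).

\begin{lem}\label{canonical}
$K_\sM^{-1}$ is given by the formula of Theorem \ref{existence} (3) for the
datum $\omega_c$.
\end{lem}

\begin{proof}
On $C_j\times\sB_j$ we have $\det\sE=L|_{C_j}\boxtimes\delta_j$ for a line
bundle $\delta_j$, so $\det\sE_x\cong\delta_j$ for all $x\in C_j$. By
\cite[\S7]{De},
$$K_{\sB_j}=\lambda(\sE\otimes\sE^\vee)\cong\lambda(\sE)^r\otimes
\lambda(\sE^\vee)^r\otimes\langle\det\sE,\det\sE^\vee\rangle.$$
The Deligne pairing on the right is $\delta_j^{-2\deg L|_{C_j}}$. Serre duality
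gives $\lambda(\sE^\vee)\cong\lambda(\sE)\otimes\delta_j^{2g_j-2}$, where $g_j$
is the genus of $C_j$. Hence
$K_{\sB_j}^{-1}\cong\lambda(\sE)^{-2r}\otimes\delta_j^{2\chi_j}$.

The Grassmann bundle of quotients $\sV\twoheadrightarrow\sV'$ has relative
anticanonical bundle $(\det\sV')^{\rk\sV}\otimes(\det\sV)^{-\rk\sV'}$. Apply
this to each $\sQ_{i+1}(x)\twoheadrightarrow\sQ_i(x)$, where
$\sQ_{l_x+1}(x)=\sE_x$, and to $\sE_{x_1}\oplus\sE_{x_2}\twoheadrightarrow\sQ$.
The product of all these factors is the stated formula.
\end{proof}

We come to the dimension count. For a subbundle $G\subset E_j$ of rank $s$, let
$$e=\deg\sH om(G,E_j/G)=s\chi_j-r\chi(G),$$
let $m$ be the number of $z\in I'\cap C_j$ at which $G_z\to Q_1(z)$ is zero, and
put
$$\eta(G)=2e+r(n-m)-ns.$$
This is the function \eqref{theta} for $E_j$ with its new flags only, and the
datum $k=2r$, $d_1(z)=r$, $\ell=2\chi_j-n$. In particular
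$\eta(0)=\eta(E_j)=0$.

\begin{lem}\label{count}
Outside a closed substack of $\sM$ of codimension at least two, every subbundle
$G\subset E_j$ of rank $0<s<r$ satisfies $\eta(G)>b$.
\end{lem}

\begin{proof}
Let $T\to\sB_j$ be a smooth chart, with $T$ a variety. It suffices to work in
the $(\mathbb P^{r-1})^n$-bundle over $T$ which parametrizes the new flags. On
$T$ the integer $e$ is bounded below, so only finitely many triples $(s,e,m)$
occur with $\eta\le b$. Fix one.

Consider the relative Quot scheme of pairs $(t,G)$ with invariants $(s,e)$, and
write $\sH=\sH om(G,E_j/G)$. Its tangent space is an extension of the kernel of
$$T_tT\to H^1(\sE nd_0\,E_j)\to H^1(\sH)$$
by $H^0(\sH)$ (see \cite[Proposition 2.2.7]{HL}), where $\sE nd_0$ denotes
traceless endomorphisms. The first arrow is onto because the chart is smooth.
The second is onto because $\sH$ is a quotient of $\sE nd_0\,E_j$. So these
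pairs form a family of dimension at most
$$\dim T+\chi(\sH)=\dim T+e+s(r-s)(1-g_j)\le\dim T+e+r^2.$$
For given $G$, the vanishing of $G_z\to Q_1(z)$ imposes $s$ conditions on
$Q_1(z)$. The locus where a subbundle with invariants $(s,e,m)$ exists therefore
has codimension at least
$$ms-e-r^2=\frac{ms+(n-m)(r-s)-\eta(G)}{2}-r^2\ge\frac{n-b}{2}-r^2=2.\qedhere$$
\end{proof}

\begin{prop}\label{big}
Outside a closed substack of codimension at least two, the points of $\sM$ are
$\omega_c$-semistable and have only scalar endomorphisms. On a dense open
substack they are $\omega_c$-stable.
\end{prop}

\begin{proof}
Remove the locus of Lemma \ref{count} for each $j$. In cases (b) and (c), remove
also the locus $\rk q_1+\rk q_2\le2r-2$. It has codimension two, since
$\det q_1=0$ and $\det q_2=0$ are distinct irreducible Schubert divisors in the
Grassmannian, with generic corank one. Let $E$ be a remaining point.

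Let $G\subset E$ be a subbundle. In $\theta_{\omega_c}(G)-\sum_j\eta(G_j)$, the
only negative terms are $-s_jr\epsilon_j$ and $-s_jr_{l_x}(x)$ for
$x\in I\cap C_j$. Thus
$$\theta_{\omega_c}(G)\ge\sum_j\eta(G_j)-b,$$
which is positive as soon as $0<s_j<r$ for some $j$. The only other subbundles
$G\ne0,E$ are $E_1$ and $E_2$ in case (c). For these,
\begin{equation}\label{component}
\theta_{\omega_c}(E_j)=2r\rk q_j-r^2\ge r(r-2)\ge0.
\end{equation}
If $G$ is any admissible subsheaf and $\bar G$ is its saturation, then
$\dim Q^{\bar G}/Q^G\le{\rm length}(\bar G/G)$, so
$\theta_{\omega_c}(G)\ge\theta_{\omega_c}(\bar G)$. Hence $E$ is semistable, and
in case (a) it is stable.

In cases (b) and (c), suppose that $q_1$ and $q_2$ are isomorphisms, as they are
on a dense open substack. Then \eqref{component} is positive, so it remains to
test the admissible $G\ne E$ with $\bar G=E$. For these, $Q/Q^G$ is a quotient
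of both $(E/G)_{x_1}$ and $(E/G)_{x_2}$, whence
$$\theta_{\omega_c}(G)=2r\big({\rm length}(E/G)-\dim Q/Q^G\big)
\ge r\cdot{\rm length}(E/G)>0.$$
So $E$ is stable.

Finally, at every remaining point, $E_j$ with its new flags is a stable
parabolic bundle by Lemma \ref{count}. An endomorphism of $E$ is therefore a
scalar $u_j$ on $E_j$. In case (c) it acts by $u_j$ on the image of $q_j$. The
two images have nonzero intersection, as $2r-1>r$, so $u_1=u_2$.
\end{proof}

\begin{thm}\label{main}
In each of the cases (a), (b) and (c), and for every datum $\omega$, the variety
$M^L_\omega$ is of globally $F$-regular type.
\end{thm}

\begin{proof}
Extend $\omega$ by $d_1(z)=0$ for $z\in I'$. For $N>0$, the sum
$\omega'=N\omega+\omega_c$ is a datum on $I\cup I'$, and
$\theta_{\omega'}=N\theta_\omega+\theta_{\omega_c}$. Write
$$k\theta_{\omega'}=(Nk+2r)\theta_\omega+(k\theta_{\omega_c}-2r\theta_\omega).$$
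In the last bracket the terms $\dim Q^G-\chi(G)$ cancel, so it is bounded
independently of $E$ and $G$. Take $N$ larger than this bound. Then
$\theta_\omega(G)\le-1$ forces $\theta_{\omega'}(G)<0$. Thus every
$\omega'$-semistable sheaf is $\omega$-semistable, and forgetting the new flags
defines a morphism
$$f:X=M^L_{\omega'}\to M^L_\omega.$$

By Lemma \ref{fibre}, the $\omega$-semistable locus in $\sM$ is a nonempty open
substack which maps onto $M^L_\omega$. By Proposition \ref{big}, its general
point is $\omega_c$-stable, hence also $\omega'$-stable. So $X$ is nonempty and
$f$ is dominant, and therefore surjective. By Lemma \ref{image} and Theorem
\ref{known} (1), it is now enough to show that $X$ is log Fano.

Put $Z=M^L_{\omega_c}$. By Lemma \ref{fibre}, $X$ and $Z$ are normal projective
varieties with rational singularities. Let $\sW\subset\sM$ be the open substack
of $\omega_c$-semistable sheaves with only scalar endomorphisms. It is a
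$\mathbb G_m$-gerbe over a smooth irreducible algebraic space $W$ of finite
type. Let $W'\subset W$ be the $\omega'$-semistable locus. We apply Proposition
\ref{criterion} to the classifying morphisms $\varphi:W\to Z$ and
$\psi:W'\to X$. They are dominant by Lemma \ref{fibre}. They are generically
injective, because the general point of $W$ is stable for both data. So they are
birational.

Let $D$ be a prime divisor of $Z$ or $X$. The corresponding semistable locus in
$\sM$ maps onto that variety by Lemma \ref{fibre}, and $D$ is Cartier at its
generic point. So some prime divisor of this locus dominates $D$. It meets $\sW$
by Proposition \ref{big}. This is condition (1).

By Lemma \ref{canonical}, the line bundles $K_W^{-1}$ and
$\varphi^*\Theta_{\omega_c}$ have isomorphic pullbacks to the gerbe $\sW$, so
they are isomorphic. This gives condition (2), and $X$ is log Fano.
\end{proof}

\begin{rmk}
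A normal projective image of a log Fano variety is log Fano
\cite[Corollary 5.2]{FG}. With this additional input, the proof shows that
$\sU^L_{C,\omega}$ and $\sP^L_\omega$ are themselves log Fano for every datum.
\end{rmk}

\section{The vanishing theorem}

It remains to prove the second half of Theorem \ref{thm1.1}. The deduction is
the one given in \cite[\S4]{SZ}, and it covers case (c) as well.

\begin{thm}\label{vanishing}
In cases (a) and (c), $H^i(M_\omega,\sL)=0$ for $i>0$ and every ample line
bundle $\sL$ on $M_\omega$.
\end{thm}

\begin{proof}
In these cases $J$ is an abelian variety and \eqref{cover} is a finite \'etale
cover. By the trace map, it suffices to prove the vanishing for the pullback of
$\sL$ to $J\times M^L_\omega$. Theorems \ref{main} and \ref{known} (2) give
$H^1(M^L_\omega,\sO)=0$. So the pullback has the form $\sL_1\boxtimes\sL_2$
\cite[III, Exercise 12.6]{Ha}, with both factors ample. The first has no higher
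cohomology because $J$ is an abelian variety, and the second has none by Theorem
\ref{known} (2). The K\"unneth formula finishes the proof.
\end{proof}

\end{document}
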